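\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title{A Lower Bound on Zador's Constant in Every Dimension\\
and Simplex Inequalities for Vector Quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constant in Zador's high-rate formula for fixed-rate vector
quantization is bounded from below, for every dimension $d\ge2$ and
distortion exponent $r\ge2$, by an explicit quantity that strictly exceeds
the sphere bound. No structure is imposed on the codebook. The bound is exact
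in the plane. For squared error it shows that no quantizer improves on the
$E_8$ lattice by more than $0.4\%$, or on the Leech lattice by more than
$0.7\%$. The proof rests on an exact formula that writes the mean squared
error as a weighted sum of $d$ averages of squared Delaunay edge lengths,
which always form a nondecreasing sequence. Two comparisons with the regular
simplex follow in all dimensions. The lower bound conjectured by Conway and
Sloane holds whenever the Delaunay faces contain their circumcenters. For
every periodic codebook, the relative variance of the squared error is at
least that of the regular simplex. The unrestricted Conway--Sloane conjecture
is not proved.
\end{abstract}

\section{Introduction}

At high rates the distortion of an optimal vector quantizer factors into a
power of the codebook size, a functional of the source density, and a
constant that depends only on the dimension and the distortion exponent.
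This is Zador's theorem \cite{Zad82}, proved in general form by Bucklew and
Wise \cite{BuWi82} and by Graf and Luschgy \cite{GrLu00}. The dependence on
the source is well understood, also for other notions of rate. Gray, Linder,
and Li \cite{GrLiLi02} treated a Shannon entropy constraint. Kreitmeier and
Linder \cite{KrLi12} found entropy densities and mismatch formulas for scalar
quantizers under a R\'enyi entropy constraint, and asked what happens in
higher dimensions. There every such formula contains a constant of Zador's
type. This constant measures what vector quantization gains over scalar
quantization, and even for fixed rate (R\'enyi order zero) it is the least
understood part of the theory \cite{Ger79,GrNe98}.

In the plane the constant is given by the regular hexagon, by a theorem of
Fejes T\'oth \cite{Fej59} whose proof uses Euler's formula to count the sides
of the cells. In higher dimensions the standard lower bound is Zador's sphere
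bound, which treats every cell as a ball. In 1985 Conway and Sloane
\cite{CoSl85} conjectured a stronger bound for squared error, obtained by
pretending that regular simplices tile space. It is the counterpart of the
packing bound of Rogers \cite{Rog58} and the covering bound of Coxeter, Few,
and Rogers \cite{CFR59}. It serves as the benchmark for good quantizers
\cite{AgAl23,Ord25}, although we know of no published proof for any $d\ge3$.

More is known for lattices. The best lattice quantizers in dimensions three
and four were determined by Barnes and Sloane \cite{BaSl83} and by Liu
\cite{Liu26}. The latter paper also contains the result closest to our main
bound. It improves the sphere bound for \emph{lattices} in every dimension
by comparing a Voronoi cell with circular cones, using the number of its
facets. For a general codebook no comparable facet count is available.
Extremal properties of the regular simplex among configurations of $d+1$
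points have also been established recently \cite{Mul26,JLTW26}, but they do
not address codebooks that fill space.

In this paper we replace facet counting by a metric inequality that holds
for all codebooks. Theorem~\ref{thm_formula} expresses the mean squared error
through one average of squared edge lengths for each face dimension, and
shows that these averages increase with the dimension. From it we derive our
main result, Theorem~\ref{thm_cone}, an unconditional lower bound on Zador's
constant. In the dimensions up to $24$ listed in Table~\ref{tab} it closes
more than two thirds of the gap between the sphere bound and the conjectured
bound. We do not reach the conjectured bound in general. We do prove it, in
every dimension, for well-centered codebooks (Theorem~\ref{thm_wc}), and we
prove the corresponding simplex inequality for the variance of the squared
error with no such hypothesis (Theorem~\ref{thm_var}).

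Section~\ref{sec_prelim} fixes notation and describes the results.
Section~\ref{sec_formula} contains the distortion formula,
Section~\ref{sec_cone} the lower bound, and Section~\ref{sec_simplex} the two
simplex inequalities. Open questions are collected in
Section~\ref{sec_concl}, and four lemmas are proved in the Appendix.

\section{Preliminaries and overview of results}
\label{sec_prelim}

\subsection{Zador's constant and periodic codebooks}

Throughout, $d\ge2$, the norm is Euclidean, and $\omega_d$ is the volume of
the unit ball. Let $V_{N,r}(g)$ be the least $r$th power distortion of a
quantizer with at most $N$ codepoints for a source with density $g$ on
$\R^d$. If $g$ has a finite moment of some order greater than $r$, then
\cite[Thm.~6.2]{GrLu00}
\begin{equation}
\label{eq_zador}
\lim_{N\to\infty}N^{r/d}V_{N,r}(g)=Q_{r,d}\,\|g\|_{\frac{d}{d+r}},
\qquad
Q_{r,d}=\inf_{N\ge1}N^{r/d}V_{N,r}(1_{[0,1]^d}).
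\end{equation}
We call $Q_{r,d}$ \emph{Zador's constant}. The optimal normalized second
moment is $G_d=Q_{2,d}/d$. The sphere bound states that
\[
Q_{r,d}\ \ge\ B_{r,d}:=\frac{d}{d+r}\,\omega_d^{-r/d}.
\]

A \emph{periodic codebook} $X\subset\R^d$ is a finite union of cosets of a
full-rank lattice $\Lambda$. Let $\rho(X)$ be its number of points per unit
volume, and put
\[
\delta(x)=\min_{v\in X}|x-v|^2,\qquad D_r(X)=\E\,\delta(x)^{r/2},
\]
where $x$ is uniform on $\R^d/\Lambda$. Repeating an $N$-point codebook for
the unit cube by $\Z^d$ gives a periodic codebook with density at most $N$
and no larger distortion. Hence, by \eqref{eq_zador},
\begin{equation}
\label{eq_periodic}
Q_{r,d}\ \ge\ \inf_X\ \rho(X)^{r/d}D_r(X),
\end{equation}
the infimum being over periodic codebooks. The product on the right is
invariant under scaling.

\subsection{The simplex value}

Consider a regular $d$-simplex with unit edges. Let $\delta_*$ be the squared
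distance from a uniform point of the simplex to the nearest vertex. Let
$\rho_*$ be the sum of its $d+1$ solid angles, each taken as a fraction of
the full angle, divided by its volume. The Conway--Sloane conjecture is the
case $r=2$ of
\begin{equation}
\label{eq_cs}
Q_{r,d}\ \ge\ S_{r,d}:=\rho_*^{r/d}\,\E\,\delta_*^{r/2}.
\end{equation}

A $k$-dimensional face of the simplex has squared circumradius
$a_k^*=\frac{k}{2(k+1)}$. Each simplex of the barycentric subdivision has a
chain of $d$ orthogonal edges, starting at a vertex, with squared lengths
$a_i^*-a_{i-1}^*$. Let $U_1\ge\dots\ge U_d$ be the order statistics of $d$
independent uniform variables on $[0,1]$, and let $U_{d+1}=0$. We may then
take
\begin{equation}
\label{eq_deltastar}
\delta_*=\sum_{i=1}^d(a_i^*-a_{i-1}^*)U_i^2
=\sum_{k=1}^d a_k^*\,(U_k^2-U_{k+1}^2).
\end{equation}
Since $\E U_i^2=\frac{(d+1-i)(d+2-i)}{(d+1)(d+2)}$, its mean is
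\begin{equation}
\label{eq_md}
m_d:=\E\,\delta_*=\frac{1}{2(d+1)}\sum_{k=1}^d\frac{k}{k+2}
=\frac{d+3-2H_{d+2}}{2(d+1)},
\end{equation}
where $H_n=1+\frac12+\dots+\frac1n$. We call $X$ \emph{normalized} if it is
scaled so that $D_2(X)=m_d$.

\subsection{Overview of results}

Let $U$ have density $(d-1)u^{d-2}$ on $[0,1]$ and define
\begin{equation}
\label{eq_T}
\kappa_d=\frac{d}{4(d+2)\,m_d},\qquad
T_d=\kappa_d+(1-\kappa_d)\,\frac{d+1}{d-1}\,U^2 .
\end{equation}
Then $\E T_d=1$, and $T_d$ is the squared distance from the apex of a right
circular cone to a uniform point of its base. Theorem~\ref{thm_cone} states
that for all $r\ge2$,
\[
Q_{r,d}\ \ge\ B_{r,d}\ \E\bigl[T_d^{r/2}\bigr]\,
\Bigl(\E\bigl[T_d^{-d/2}\bigr]\Bigr)^{r/d}.
\]
Table~\ref{tab} shows the resulting bounds on $G_d$.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c|c|ll}
$d$ & sphere bound & Theorem~\ref{thm_cone} & conjectured bound &
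\multicolumn{2}{c}{classical lattice}\\ \hline
2 & 0.07958 & 0.08019 & 0.08019 & 0.08019 & $A_2$\\
3 & 0.07697 & 0.07783 & 0.07787 & 0.07854 & $A_3^*$\\
4 & 0.07503 & 0.07600 & 0.07609 & 0.07660 & $D_4$\\
8 & 0.07045 & 0.07143 & 0.07164 & 0.07168 & $E_8$\\
12 & 0.06807 & 0.06892 & 0.06918 & 0.07010 & $K_{12}$\\
16 & 0.06657 & 0.06731 & 0.06759 & 0.06830 & $\Lambda_{16}$\\
24 & 0.06475 & 0.06534 & 0.06561 & 0.06577 & $\Lambda_{24}$
\end{tabular}
\caption{Bounds on $G_d$, rounded to five decimals. For the last two columns
see \cite{CoSl85,AgAl23}.}
\label{tab}
\end{table}

The other two results compare the law of $\delta(x)$, for a normalized
codebook, with that of $\delta_*$. If every Delaunay face contains its
circumcenter, Theorem~\ref{thm_wc} gives
\begin{equation}
\label{eq_cx}
\E\,\varphi(\delta(x))\ \ge\ \E\,\varphi(\delta_*)
\qquad\text{for all convex }\varphi:\R\to\R,
\end{equation}
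and this implies $\rho(X)^{r/d}D_r(X)\ge S_{r,d}$ for $r\ge2$.
Theorem~\ref{thm_var} gives \eqref{eq_cx} with $\varphi(t)=t^2$ for every
periodic codebook.

\section{A distortion formula and related results}
\label{sec_formula}

Let $X$ be a periodic codebook. Each $k$-dimensional face $\sigma$ of its
Delaunay decomposition is dual to a Voronoi face $F_\sigma$ of dimension
$d-k$, which consists of the points having all vertices of $\sigma$ among
their nearest codepoints. The affine hulls of $\sigma$ and $F_\sigma$ are
orthogonal and meet at the circumcenter $z_\sigma$ of $\sigma$. If $R_\sigma$
is the circumradius, then
\begin{equation}
\label{eq_pyth}
\delta(f)=R_\sigma^2+|f-z_\sigma|^2,\qquad f\in F_\sigma .
\end{equation}
Note that $z_\sigma$ need not belong to $\sigma$ or to $F_\sigma$.

\begin{definition}
The codebook $X$ is \emph{simplicial} if all its Delaunay faces are
simplices. It is \emph{well-centered} if $z_\sigma\in\sigma$ for every
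Delaunay face $\sigma$.
\end{definition}

Write $|\sigma|$ for $k$-dimensional volume, with $|\sigma|=1$ for a point,
and $|\Lambda|$ for the volume of $\R^d/\Lambda$. For $0\le k\le d$ define a
measure $\mu_k$ on pairs $(\sigma,f)$, taken modulo $\Lambda$, by
\[
\E_k\Psi:=\int\Psi\,d\mu_k=\frac{1}{\binom dk|\Lambda|}
\sum_{\dim\sigma=k}|\sigma|\int_{F_\sigma}\Psi(\sigma,f)\,df .
\]
If $\tau$ is a facet of the $k$-face $\sigma$, let $h_{\tau\sigma}$ be the
signed distance from $z_\sigma$ to the affine hull of $\tau$, counted as
positive on the side of $\sigma$. Put
\[
\lambda_{\tau\sigma}=\frac{|\tau|\,h_{\tau\sigma}}{k\,|\sigma|},
\qquad\text{so that}\qquad \sum_{\tau\subset\sigma}\lambda_{\tau\sigma}=1 .
\]
For a simplex, $\lambda_{\tau\sigma}$ is the barycentric coordinate of
$z_\sigma$ at the vertex opposite $\tau$.

The facets of $F_\tau$ are the faces $F_\sigma$ for which $\tau$ is a facet
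of $\sigma$. On $F_\sigma$ the outer normal component of $f-z_\tau$ equals
$h_{\tau\sigma}$. The divergence theorem on $F_\tau$ therefore gives, for
$1\le k\le d$ and any $\Psi(\tau,f)$ that is continuously differentiable in
$f$,
\begin{equation}
\label{eq_flux}
\E_{k-1}\Bigl[\Psi+\frac{\langle f-z_\tau,\nabla_f\Psi\rangle}{d+1-k}\Bigr]
=\E_k\Bigl[\sum_{\tau\subset\sigma}\lambda_{\tau\sigma}\Psi(\tau,f)\Bigr].
\end{equation}
The choice $\Psi=1$ shows that every $\mu_k$ is a probability measure, a fact
noted by Edelsbrunner and Nikitenko \cite[Cor.~5.1]{EdNi20}. Set
\[
t_k=\E_k\,\delta(f),\qquad a_k=\E_k R_\sigma^2 .
\]
Thus $t_0=D_2(X)$, $a_0=0$, and $t_d=a_d$. The choice $\Psi=\delta$ and
\eqref{eq_pyth} give
\begin{equation}
\label{eq_rec}
t_k=t_{k-1}+\frac{2}{d+1-k}\,(t_{k-1}-a_{k-1}).
\end{equation}
After multiplication by $(d+1-k)(d+2-k)$ this telescopes to
\begin{equation}
\label{eq_tk}
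t_k=\frac{2}{(d+1-k)(d+2-k)}\sum_{j=k}^d(d+1-j)\,a_j,\qquad 0\le k\le d .
\end{equation}
Let $t_k^*$ be the right side of \eqref{eq_tk} with $a_j^*$ in place of
$a_j$. These numbers also satisfy \eqref{eq_rec}, and $t_0^*=m_d$ by
\eqref{eq_deltastar}.

\begin{theorem}
\label{thm_formula}
Let $X$ be simplicial. For $1\le k\le d$, let $\ell_k$ be the expectation
under $\mu_k$ of the mean of the $\binom{k+1}2$ squared edge lengths of
$\sigma$. Then
\begin{equation}
\label{eq_formula}
D_2(X)=\frac1{2(d+1)}\sum_{k=1}^d\frac{k}{k+2}\,\ell_k
\qquad\text{and}\qquad
\ell_1\le\ell_2\le\dots\le\ell_d .
\end{equation}
\end{theorem}

\begin{remark}
(a) The weights in \eqref{eq_formula} are those of \eqref{eq_md}. So the
harmonic number in the Conway--Sloane bound is present in the distortion of
every simplicial codebook.

(b) Sums of squared edge lengths weighted by volume appear in Rajan's
functional \cite{Raj94}, which corresponds to $\ell_d$. Signed decompositions
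of the distortion over Delaunay simplices were studied in \cite{EGMN14}. The
inequality between edge lengths and circumradius used below is the classical
one behind the simplex bounds of \cite{Rog58,CFR59}.
\end{remark}

\begin{proof}
Let $\sigma$ have vertices $v_0,\dots,v_k$ and place the origin at
$z_\sigma$. Write $L(\sigma)=\sum_{i<j}|v_i-v_j|^2$ and $b=\sum_iv_i$. Then
\begin{equation}
\label{eq_blich}
L(\sigma)=(k+1)^2R_\sigma^2-|b|^2\le(k+1)^2R_\sigma^2 .
\end{equation}
The facet $\tau_j$ opposite $v_j$ satisfies
$L(\tau_j)=L(\sigma)-2(k+1)R_\sigma^2+2\langle b,v_j\rangle$. Since
$\sum_j\lambda_{\tau_j\sigma}v_j=0$, we obtain
\[
\sum_j\lambda_{\tau_j\sigma}L(\tau_j)=L(\sigma)-2(k+1)R_\sigma^2 .
\]
This is an identity, so the signs of the $\lambda_{\tau_j\sigma}$ play no
role. Put $L_k=\E_kL(\sigma)=\binom{k+1}2\ell_k$ and $L_0=0$. Applying
\eqref{eq_flux} to $\Psi=L(\tau)$ and using \eqref{eq_blich} gives
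\begin{equation}
\label{eq_ak}
a_k=\frac{L_k-L_{k-1}}{2(k+1)}
\qquad\text{and}\qquad
a_k\ge\frac{L_k}{(k+1)^2}=a_k^*\,\ell_k .
\end{equation}
Hence $L_{k-1}\le\frac{k-1}{k+1}L_k$, which for $k\ge2$ says that
$\ell_{k-1}\le\ell_k$. Summation by parts in \eqref{eq_ak} yields
\begin{equation}
\label{eq_head}
\sum_{j=1}^k(d+1-j)\,a_j=\frac{d+2}{4}\sum_{j=1}^k\frac{j}{j+2}\,\ell_j
+\frac{(d-k)k(k+1)}{4(k+2)}\,\ell_k .
\end{equation}
The formula for $D_2(X)=t_0$ follows from \eqref{eq_tk} and the case $k=d$ of
\eqref{eq_head}.
\end{proof}

To pass to codebooks that are not simplicial, and again in
Section~\ref{sec_simplex}, we use two lemmas proved in the Appendix. The
tiling in the first is Edelsbrunner's mixed complex \cite{Ede99}, described
here through Minty's parametrization of a monotone graph \cite{Min62}.

\begin{lemma}
\label{lem_mixed}
Let $0<s<1$. Every $x\in\R^d$ can be written as
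$x=s\,y_s(x)+(1-s)f_s(x)$ with a unique pair $(y_s,f_s)$ in
$\bigcup_\sigma\sigma\times F_\sigma$. For almost every $x$ the face
$\sigma=\sigma_s(x)$ is unique. Let $k_s(x)$ be its dimension.
\begin{itemize}
\item[(i)] For uniform $x$, the variable $k_s$ is binomial with parameters
$d$ and $s$. Given $k_s=k$, the pair $(\sigma_s,f_s)$ has law $\mu_k$. Given
this pair, $y_s$ is uniform on $\sigma_s$.
\item[(ii)] The map $f_s$ is Lipschitz and monotone, and $f_s(x)-x$ is
$\Lambda$-periodic. Almost everywhere the derivative of $(1-s)f_s$ is an
orthogonal projection $\Pi_s$ of rank $d-k_s$.
\item[(iii)] $|f_s(x)-x|^2=s\,\delta(f_s(x))-\int_0^s\delta(f_q(x))\,dq$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{lem_approx}
For every periodic codebook $X$ there are simplicial periodic codebooks $X_n$
of the same density such that $\delta_{X_n}\to\delta_X$ uniformly and
$t_k(X_n)\to t_k(X)$ for every $k$.
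\end{lemma}

All later results use Theorem~\ref{thm_formula} through the following
consequence.

\begin{corollary}
\label{cor_skeleton}
Every normalized periodic codebook satisfies $t_1=t_1^*$ and $t_k\ge t_k^*$
for $2\le k\le d$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem_approx} and rescaling we may assume that $X$ is simplicial.
Normalization and \eqref{eq_tk} give $\sum_{j=1}^d(d+1-j)(a_j-a_j^*)=0$, so
$t_1=t_1^*$. Fix $1\le k<d$. We must show that the part of this sum with
$j>k$ is nonnegative.

If $\ell_k\ge1$, then $\ell_j\ge1$ for $j>k$, and $a_j\ge a_j^*$ for these
$j$ by \eqref{eq_ak}. If $\ell_k<1$, then $\ell_j<1$ for $j\le k$. Identity
\eqref{eq_head} has nonnegative coefficients, and it also holds with $a_j^*$
and $1$ in place of $a_j$ and $\ell_j$. So the part of the sum with $j\le k$
is nonpositive, and the remaining part is nonnegative.
\end{proof}

\section{The lower bound on Zador's constant}
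\label{sec_cone}

Recall $\kappa_d$ and $T_d$ from \eqref{eq_T}.

\begin{theorem}
\label{thm_cone}
For all $d\ge2$ and $r\ge2$,
\begin{equation}
\label{eq_cone}
Q_{r,d}\ \ge\ B_{r,d}\ \E\bigl[T_d^{r/2}\bigr]\,
\Bigl(\E\bigl[T_d^{-d/2}\bigr]\Bigr)^{r/d}\ >\ B_{r,d}.
\end{equation}
\end{theorem}

\begin{remark}
(a) Let $M_d=1+2(1-\kappa_d)/(d-1)$ be the maximum of $T_d$. The variable
$1-U^2$ has the beta distribution with parameters $1$ and $(d-1)/2$, so the
binomial series turns the case $r=2$ into
\begin{equation}
\label{eq_series}
G_d\ \ge\ \frac{\Gamma(1+d/2)^{2/d}}{(d+2)\,\pi\,M_d}
\Biggl(\sum_{n=0}^\infty\Bigl(1-\frac{\kappa_d}{M_d}\Bigr)^{n}
\prod_{i=0}^{n-1}\frac{d+2i}{d+2i+1}\Biggr)^{2/d}.
\end{equation}
All terms are positive, so any partial sum gives a valid bound. For $d=24$ we
have $\kappa_d\approx0.59812$ and $M_d\approx1.03495$, and the series sums to
approximately $1.6834$.

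(b) For $d=2$ we have $T_2=\frac9{10}(1+U^2/3)$. The cone is an equilateral
triangle, and \eqref{eq_cone} is the value of the regular hexagon. Thus the
planar constant of \cite{Fej59} is recovered for $r\ge2$ without Euler's
formula.

(c) As $d\to\infty$ we have $\kappa_d\to\frac12$, and the series in
\eqref{eq_series} tends to $2$. The sphere bound is therefore improved by the
factor $1+(2\log2-1+o(1))/d$. The order $1/d$ cannot be improved, because
Zador's random coding upper bound \cite{Zad82} exceeds the sphere bound by
the factor $\Gamma(2+2/d)=1+O(1/d)$.
\end{remark}

We want to bound the spread of $\delta$ on a Voronoi facet by contracting the
facet toward the midpoint of its Delaunay edge. The difficulty is that the
midpoint may lie outside the facet. However, a point that leaves its facet
can be passed to a facet with a \emph{shorter} edge, and this only speeds up
the decrease of $\delta$. The next lemma, proved in the Appendix, makes this
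precise.

\begin{lemma}
\label{lem_path}
Let $X$ be simplicial. There is a random path $(f(u))_{0<u\le1}$ in the union
of the Voronoi facets, modulo $\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] The point $f(1)$ has the law of $f$ under $\mu_2$.
\item[(ii)] If $U$ is as in \eqref{eq_T} and independent of the path, then
$f(U)$ has the law of $f$ under $\mu_1$.
\item[(iii)] Almost surely $w\mapsto\delta(f(\sqrt w))$ is concave on $(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_cone}]
By \eqref{eq_periodic} and Lemma~\ref{lem_approx} it suffices to bound
$\rho(X)^{r/d}D_r(X)$ for normalized simplicial $X$. For such $X$,
\eqref{eq_rec} gives $t_1=\frac{d+2}{d}m_d=1/(4\kappa_d)$.

\smallskip\noindent
1. We claim that for every differentiable convex $\varphi$ on $(0,\infty)$,
\begin{equation}
\label{eq_conecx}
\E_1\,\varphi(\delta(f))\ \ge\ \E\,\varphi(t_1T_d).
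\end{equation}
Put $W=U^2$ and
\[
\psi(w)=\frac14+\Bigl(t_1-\frac14\Bigr)\frac{d+1}{d-1}\,w,
\qquad
g(w)=\E\,\delta(f(\sqrt w))-\psi(w),
\]
so that $\psi(W)=t_1T_d$. By \eqref{eq_tk}, $t_1=t_1^*$ is a weighted mean of
$a_1^*=\frac14$ and larger numbers. Hence $\psi$ is strictly increasing. Also
$\psi(1)=t_2^*$ by \eqref{eq_rec}.

Lemma~\ref{lem_path} and Corollary~\ref{cor_skeleton} show that $g$ is
concave, that $\E g(W)=0$, and that $g(1)=t_2-t_2^*\ge0$. So there is
$w_0\in[0,1]$ such that $g\le0$ on $(0,w_0)$ and $g\ge0$ on $(w_0,1]$. We
apply Jensen's inequality conditionally on $W$, and then the tangent line
inequality, to get
\begin{align*}
\E_1\varphi(\delta(f))-\E\varphi(\psi(W))
&\ge\E\bigl[\varphi'(\psi(W))\,g(W)\bigr]\\
&=\E\Bigl[\bigl(\varphi'(\psi(W))-\varphi'(\psi(w_0))\bigr)g(W)\Bigr]\ \ge\ 0.
\end{align*}
This proves \eqref{eq_conecx}.

\smallskip\noindent
2. Both the distortion and the density are moments of $\delta$ under $\mu_1$.
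Indeed, \eqref{eq_flux} with $k=1$ and $\Psi(v,f)=|f-v|^r$ gives
\[
D_r(X)=\frac{d}{d+r}\,\E_1\,\delta(f)^{r/2}.
\]
Seen from either endpoint of the edge $e$, the facet $F_e$ subtends the solid
angle $\frac{|e|}{2}\int_{F_e}\delta^{-d/2}$. At each codepoint these angles
add up to $d\,\omega_d$. Summing over codepoints gives
\[
\omega_d\,\rho(X)=\E_1\,\delta(f)^{-d/2}.
\]
Now apply \eqref{eq_conecx} to the convex functions $t^{r/2}$ and $t^{-d/2}$.
The powers of $t_1$ cancel in $\rho(X)^{r/d}D_r(X)$, and the first inequality
in \eqref{eq_cone} follows. The second is Jensen's inequality, which is
strict because $T_d$ is not constant.
\end{proof}

\section{Simplex inequalities}
\label{sec_simplex}

Theorem~\ref{thm_cone} uses only the inequality $t_2\ge t_2^*$. In this
section we use all of Corollary~\ref{cor_skeleton} and obtain the exact
constants of the regular simplex.

\begin{theorem}
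\label{thm_wc}
Let $X$ be a normalized well-centered periodic codebook. Then \eqref{eq_cx}
holds. Consequently $\rho(X)\ge\rho_*$ and
\[
\rho(X)^{r/d}D_r(X)\ \ge\ S_{r,d}\qquad\text{for all } r\ge2 .
\]
In particular, $X$ satisfies the Conway--Sloane bound.
\end{theorem}

\begin{remark}
The codebook need not be a lattice, its cells need not be congruent, and it
need not be simplicial. The lattices $\Z^d$, $A_2$, $A_3^*$, $D_4$, and $E_8$
are well-centered. The dissection in the proof is that of Rogers
\cite{Rog58}, whose pointwise bounds on circumradii are replaced here by
Corollary~\ref{cor_skeleton}.
\end{remark}

The proof needs one fact about the regular simplex, which is verified in the
Appendix.

\begin{lemma}
\label{lem_gamma}
Let $w:[0,\frac12]\to[0,\infty)$ be nonincreasing, and let $\delta_*$ be
given by \eqref{eq_deltastar}. Then
\[
\gamma_k=\frac{\E\bigl[w(\delta_*)(U_k^2-U_{k+1}^2)\bigr]}{d+1-k}
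\]
is nonincreasing in $k\in\{1,\dots,d\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_wc}]
All $h_{\tau\sigma}$ are nonnegative, so $z_\tau\in F_\tau$ for every $\tau$.
The Voronoi cells are therefore dissected into the simplices with vertices
$z_{\sigma_0},\dots,z_{\sigma_d}$, one for each flag
$\sigma_0\subset\dots\subset\sigma_d$ of Delaunay faces. The vectors
$z_{\sigma_k}-z_{\sigma_{k-1}}$ are orthogonal, with lengths
$h_{\sigma_{k-1}\sigma_k}$. So such a simplex has volume
\[
\frac1{d!}\prod_{k=1}^dh_{\sigma_{k-1}\sigma_k}
=|\sigma_d|\prod_{k=1}^d\lambda_{\sigma_{k-1}\sigma_k}.
\]
Thus the flag of a uniform point $x$ is obtained by drawing $\sigma_d$ from
$\mu_d$ and descending with the transition probabilities
$\lambda_{\tau\sigma}$. By \eqref{eq_flux}, applied to functions of $\tau$
alone, $\sigma_k$ has the law of $\sigma$ under $\mu_k$. Hence we may write
\[
\delta(x)=\sum_{k=1}^dR_{\sigma_k}^2\,(U_k^2-U_{k+1}^2),
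\qquad \E R_{\sigma_k}^2=a_k,
\]
where $(U_i)$ is independent of the flag. Define $\delta_*$ by
\eqref{eq_deltastar} with the same $(U_i)$.

Let $\varphi'$ be the right derivative of $\varphi$, and put
$w=\varphi'(\frac12)-\varphi'$. Since $\E\delta=\E\delta_*$,
\[
\E\varphi(\delta)-\E\varphi(\delta_*)\ \ge\
-\E\bigl[w(\delta_*)(\delta-\delta_*)\bigr]
=-\sum_{k=1}^d\gamma_k\,(d+1-k)(a_k-a_k^*).
\]
By Corollary~\ref{cor_skeleton} and \eqref{eq_tk}, the sums
$c_k=\sum_{j\ge k}(d+1-j)(a_j-a_j^*)$ satisfy $c_1=0$ and $c_k\ge0$. The
right side equals $\sum_{k=2}^d(\gamma_{k-1}-\gamma_k)c_k$, which is
nonnegative by Lemma~\ref{lem_gamma}. This proves \eqref{eq_cx}.

For $\varphi(t)=\max(\varepsilon-t,0)$ and small $\varepsilon>0$, the two
sides of \eqref{eq_cx} are $\rho(X)I$ and $\rho_*I$, where
$I=\int_{\R^d}\varphi(|x|^2)\,dx$. So $\rho(X)\ge\rho_*$. The choice
$\varphi(t)=|t|^{r/2}$ gives $D_r(X)\ge\E\delta_*^{r/2}$.
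\end{proof}

For the variance the hypothesis on circumcenters can be removed.

\begin{theorem}
\label{thm_var}
Every periodic codebook in $\R^d$ satisfies
\[
\frac{D_4(X)}{D_2(X)^2}\ \ge\ \frac{\E\,\delta_*^2}{(\E\,\delta_*)^2}.
\]
\end{theorem}

\begin{remark}
Equality holds for the hexagonal lattice. The theorem also shows that a
codebook satisfying the simplex bound for $r=2$ satisfies it for $r=4$.
\end{remark}

\begin{proof}
Normalize $X$. We must show that $\Var\delta\ge\Var\delta_*$. Let
$N_s$ be the number of $i\le d$ with $U_i>1-s$. By \eqref{eq_deltastar},
\[
\delta_*=\int_0^12(1-s)\,a^*_{N_s}\,ds
=\frac12-\int_0^1\!\!\int_0^1(1-s)\,\alpha^{N_s}\,d\alpha\,ds .
\]
With $k_s$ from Lemma~\ref{lem_mixed}, define the test function
\[
Y(x)=\frac12-\int_0^1\!\!\int_0^1(1-s)\,\alpha^{k_s(x)}\,d\alpha\,ds .
\]
For each $s$ the variables $k_s$ and $N_s$ have the same law, although $k_s$
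need not be monotone in $s$. We will show that
\begin{equation}
\label{eq_two}
\Var Y\le\Var\delta_*\qquad\text{and}\qquad\Cov(\delta,Y)\ge\Var\delta_* .
\end{equation}
The theorem then follows from $\Var\delta\ge2\Cov(\delta,Y)-\Var Y$.

\smallskip\noindent
1. For the first inequality it suffices to show, for $0<s<q<1$ and
$\alpha,\beta\in(0,1)$, that
\begin{equation}
\label{eq_twotime}
\E\bigl[\alpha^{k_s}\beta^{k_q}\bigr]\ \le\
\E\bigl[\alpha^{N_s}\beta^{N_q}\bigr]=c^d,
\qquad c=\alpha\beta s+\beta(q-s)+1-q .
\end{equation}
Consider the map
\[
Z(x)=\alpha\beta\,x+\beta(1-\alpha)(1-s)f_s(x)+(1-\beta)(1-q)f_q(x).
\]
By Lemma~\ref{lem_mixed}(ii) it is Lipschitz and strictly monotone, and
$Z(x+v)=Z(x)+cv$ for $v\in\Lambda$. So it induces an injection of
$\R^d/\Lambda$ into $\R^d/c\Lambda$, and the area formula gives
$\E\det Z'\le c^d$.

Write $Z'=\beta A+(1-\beta)\Pi_q$ with $A=\alpha I+(1-\alpha)\Pi_s$. Then
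$0<A\le I$ and $\det A=\alpha^{k_s}$. The matrix $A^{-1/2}\Pi_qA^{-1/2}$ has
the same $d-k_q$ nonzero eigenvalues as $\Pi_qA^{-1}\Pi_q$, and these are at
least $1$. Therefore
\[
\det Z'=\det A\cdot\det\bigl(\beta I+(1-\beta)A^{-1/2}\Pi_qA^{-1/2}\bigr)
\ \ge\ \alpha^{k_s}\beta^{k_q},
\]
which proves \eqref{eq_twotime}.

\smallskip\noindent
2. Since $\E\delta=\E\delta_*=\E Y$, the second inequality in \eqref{eq_two}
will follow from
\begin{equation}
\label{eq_onetime}
\E\bigl[\delta\,\alpha^{k_s}\bigr]\le\E\bigl[\delta_*\,\alpha^{N_s}\bigr],
\qquad \alpha,s\in(0,1).
\end{equation}
Put $p=1-s+\alpha s$, $s'=\alpha s/p$, and $\theta=s'/s\in(0,1)$. Let
$x'=s\,y_{s'}(x)+(1-s)f_{s'}(x)$. Because
$(\alpha s)^k(1-s)^{d-k}=p^d\,s'^{\,k}(1-s')^{d-k}$,
Lemma~\ref{lem_mixed}(i) gives
\[
\E\bigl[\delta(x)\,\alpha^{k_s(x)}\bigr]=p^d\,\E\,\delta(x').
\]
Now $x=\theta x'+(1-\theta)f_{s'}$. The function $\delta(x)-|x|^2$ is a
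minimum of affine functions and hence concave. Therefore
\[
\delta(x)\ \ge\ \theta\,\delta(x')+(1-\theta)\,\delta(f_{s'})
-\frac{1-\theta}{\theta}\,|x-f_{s'}|^2 .
\]
By Lemma~\ref{lem_mixed}(iii) this is the same as
\begin{equation}
\label{eq_extrap}
\theta\,\delta(x')\ \le\ \delta(x)-(1-\theta)(1-s)\,\delta(f_{s'})
-\frac{1-\theta}{\theta}\int_0^{s'}\delta(f_q)\,dq .
\end{equation}
Lemma~\ref{lem_mixed}(i) and Corollary~\ref{cor_skeleton} show that
\[
\E\,\delta(f_q)\ \ge\ t^*(q):=\sum_{k=0}^d\binom dkq^k(1-q)^{d-k}\,t_k^* .
\]
Taking expectations in \eqref{eq_extrap}, we get
\begin{equation}
\label{eq_upper}
\E\bigl[\delta\,\alpha^{k_s}\bigr]\ \le\ \frac{p^d}{\theta}
\Bigl(m_d-(1-\theta)(1-s)\,t^*(s')
-\frac{1-\theta}{\theta}\int_0^{s'}t^*(q)\,dq\Bigr).
\end{equation}

\smallskip\noindent
3. It remains to identify the right side of \eqref{eq_upper} with
$\E[\delta_*\alpha^{N_s}]$. Let $\chi$ be the piecewise linear function on
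$[0,1]$ that interpolates $\chi(0)=0$, $\chi(1-s')=1-s$, and $\chi(1)=1$.
Weighting the underlying uniform variables by $\alpha^{N_s}/p^d$ has the same
effect on their law as applying $\chi$ to each of them. Thus
\[
\E\bigl[\delta_*\alpha^{N_s}\bigr]
=p^d\sum_{i=1}^d(a_i^*-a_{i-1}^*)\,\E\,\chi(U_i)^2 .
\]
Apply the derivation of \eqref{eq_extrap} to the scalar codebook $2\Z$ and a
point $x=u\in[0,1]$. Here $f_q=\min(1,\frac{u}{1-q})$ and $x'=\chi(u)$. All
these points lie in one Voronoi cell, so \eqref{eq_extrap} is an equality.
Substitute $u=U_i$, multiply by $a_i^*-a_{i-1}^*$, sum over $i$, and take
expectations. The result is the required identity, provided that
\[
\E\sum_{i=1}^d(a_i^*-a_{i-1}^*)\min\Bigl(1,\frac{U_i}{1-q}\Bigr)^2=t^*(q).
\]
Given $N_q=k$, the variables $U_i/(1-q)$ with $i>k$ are the order statistics
of $d-k$ uniform variables. So the conditional mean of the sum is
\[
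a_k^*+\sum_{i>k}(a_i^*-a_{i-1}^*)\,
\frac{(d+1-i)(d+2-i)}{(d+1-k)(d+2-k)}=t_k^*,
\]
by summation by parts. This proves \eqref{eq_onetime} and the theorem.
\end{proof}

\section{Concluding remarks}
\label{sec_concl}

A single monotonicity property of Delaunay edge lengths has given a lower
bound on Zador's constant in every dimension, the Conway--Sloane bound for
well-centered codebooks, and a simplex bound for the variance of the squared
error.

The full conjecture would follow from \eqref{eq_cx} for all normalized
periodic codebooks, and each of our arguments stops short of this at a
definite point. Lemma~\ref{lem_path} uses the fact that the side opposite an
obtuse angle is the longest, and we have no substitute for this fact on faces
of higher dimension. The proof of Theorem~\ref{thm_var} treats all face
dimensions, but it controls $\delta$ only against weights $\alpha^{k_s}$ with
a single value of $s$. A general convex function calls for products of such
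weights.

It is also natural to ask for analogous bounds under a R\'enyi entropy
constraint of positive order, the setting of \cite{KrLi12}. Lagrangian
optimal partitions are then power diagrams. Identity \eqref{eq_flux} extends
to them, but \eqref{eq_blich} acquires terms involving the cell weights,
which we have not been able to control.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem_mixed}]
The function
\[
\phi(f)=\tfrac12\bigl(|f|^2-\delta(f)\bigr)
=\max_{v\in X}\bigl(\langle f,v\rangle-\tfrac12|v|^2\bigr)
\]
is convex, and $\partial\phi(f)=\sigma$ on the relative interior of
$F_\sigma$. Hence $f\mapsto s\,\delta(f)-|f-x|^2$ is strongly concave. Its
unique maximizer $f_s(x)$ is characterized by
$x\in s\,\partial\phi(f)+(1-s)f$. This gives existence and uniqueness of the
representation, and shows that the polytopes $s\sigma+(1-s)F_\sigma$ tile
$\R^d$.

Each tile is an orthogonal product, with volume
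$s^k(1-s)^{d-k}|\sigma|\,|F_\sigma|$. This proves (i) and identifies $\Pi_s$
as the projection onto the direction space of $F_\sigma$. Monotonicity of
$\partial\phi$ gives
\[
\langle x-\tilde x,\,f_s(x)-f_s(\tilde x)\rangle
\ge(1-s)\,|f_s(x)-f_s(\tilde x)|^2,
\]
so $f_s$ is monotone and Lipschitz. Periodicity follows from uniqueness, and
(ii) is proved.

Finally, $J(s)=\max_f\bigl(s\,\delta(f)-|f-x|^2\bigr)$ is convex and
Lipschitz on $[0,1)$. It satisfies $J(0)=0$ and has subgradient
$\delta(f_s(x))$ at $s$. So $J(s)=\int_0^s\delta(f_q(x))\,dq$, which is
(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_approx}]
Let $R$ be the covering radius of $X$. Replace $\Lambda$ by a sublattice
whose nonzero vectors are longer than $2R+2$, and move each of its cosets in
$X$ by a vector of length less than $1/n$. The vertices of any new Delaunay
cell lie in a ball of radius $R+1$, and hence in distinct cosets. For almost
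every choice of the displacements, no $d+2$ points from distinct cosets lie
on a sphere. The new codebook $X_n$ is then simplicial and has the same
density as $X$. Clearly $\delta_{X_n}\to\delta_X$ uniformly.

For fixed $s$, the functions maximized in the preceding proof converge
uniformly and have a common modulus of strong concavity. So the maximizers
$f_s$ converge uniformly. It follows that
$\E\,\delta(f_s)=\sum_k\binom dks^k(1-s)^{d-k}t_k$ converges for every
$s\in(0,1)$, and therefore each $t_k$ converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_path}]
Put $n=d-1$. Below, $e$ denotes a Delaunay edge and $\sigma$ a Delaunay
triangle. We have $\lambda_{e\sigma}<0$ exactly when the angle of $\sigma$
opposite $e$ is obtuse. This happens for at most one edge of $\sigma$, and
that edge is strictly the longest. Write $\lambda^+=\max(\lambda,0)$.

\smallskip\noindent
1. \emph{Radial coordinates on a facet.} Fix $e$ and put $z=z_e$. Call a
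facet $F_\sigma$ of the $n$-dimensional polytope $F_e$ \emph{far} if
$h_{e\sigma}>0$ and \emph{near} if $h_{e\sigma}<0$. For $p$ in a far facet,
let $u_0(p)$ be the least $u\ge0$ with $z+u(p-z)\in F_e$. The cone with apex
$z$ over $F_\sigma$ has volume element $|h_{e\sigma}|u^{n-1}\,du\,dp$. So for
bounded measurable $\Psi$,
\begin{equation}
\label{eq_radial}
\int_{F_e}\Psi=\sum_{F_\sigma\text{ far}}h_{e\sigma}\int_{F_\sigma}
\int_{u_0(p)}^1\Psi\bigl(z+u(p-z)\bigr)\,u^{n-1}\,du\,dp .
\end{equation}
If $z\in F_e$, then $u_0=0$ and there are no near facets. Otherwise the map
$p\mapsto z+u_0(p)(p-z)$ is, up to null sets, a bijection from the union of
the far facets to the union of the near facets. Computing the volume of a
cone over a subset of a near facet in two ways shows that
\begin{equation}
\label{eq_push}
\text{this map carries } u_0(p)^n\,h_{e\sigma}\,dp
\text{ on the far facets to } |h_{e\sigma}|\,dp \text{ on the near facets.}
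\end{equation}

\smallskip\noindent
2. \emph{The path.} The parameter $u$ decreases from $1$ to $0$. Draw
$(\sigma,f(1))$ from $\mu_2$, so that (i) holds. Suppose the path starts or
arrives at $p\in F_\sigma$ at parameter $u_1$. Choose an edge $e$ of $\sigma$
with probability proportional to $\lambda_{e\sigma}^+$, and continue by
\[
f(u)=z_e+\frac{u}{u_1}\,(p-z_e)
\]
as long as this point remains in $F_e$. If it leaves $F_e$, it does so
through a near facet $F_{\sigma'}$, and the rule is applied again at
$\sigma'$. The new edge is strictly shorter than $e$, so there are finitely
many changes of edge. The path is stopped if it exits through a face of
smaller dimension. The induction below shows that this has probability zero.

While the edge is $e$, \eqref{eq_pyth} shows that $\delta(f(\sqrt w))$ is
affine in $w$, with slope $\bigl(\delta(f(\sqrt w))-|e|^2/4\bigr)/w$. The
path is continuous, and at each change of edge this slope increases as $w$
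decreases. This proves (iii).

\smallskip\noindent
3. \emph{The law of $f(U)$.} For a Borel set $B\subset F_\sigma$, let
$\nu_{e\sigma}(B)$ be the expectation of $u_1^n$ on the event that the path
enters $F_e$ from a point of $B$, where $u_1$ is the parameter of entry. Let
$\mu_2^\sigma$ be the restriction of $\mu_2$ to $F_\sigma$. We claim that
\begin{equation}
\label{eq_entrance}
\nu_{e\sigma}=\lambda_{e\sigma}^+\,\mu_2^\sigma
=\frac{|e|\,h_{e\sigma}^+}{d\,n\,|\Lambda|}\,dp .
\end{equation}
Assume this for all edges longer than $e$, and let $\lambda_{e\sigma}>0$.
Paths that start on $F_\sigma$ contribute $\mu_2^\sigma$ to the weighted
measure of arrivals there. Any other path arrives from the edge $e'$ of
$\sigma$ with $\lambda_{e'\sigma}<0$, if there is one. This edge is longer
than $e$, so by \eqref{eq_entrance} for $e'$ and \eqref{eq_push} such paths
contribute $|\lambda_{e'\sigma}|\,\mu_2^\sigma$. The three barycentric
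coordinates sum to one, so in either case the total is
$\bigl(\sum_{e''\subset\sigma}\lambda_{e''\sigma}^+\bigr)\mu_2^\sigma$. The
rule for choosing the edge now gives \eqref{eq_entrance} for $e$. These
measures are absolutely continuous, so by step 1 an exit from $F_e$ through a
smaller face has probability zero. This completes the induction.

The variable $U$ has density $nu^{n-1}$. Substituting $u=u_1\tilde u$ on the
part of the path that lies in $F_e$, we find that this part contributes
\[
\sum_{F_\sigma\text{ far}}\int\nu_{e\sigma}(dp)\int_{u_0(p)}^1
\Psi\bigl(z_e+\tilde u(p-z_e)\bigr)\,n\tilde u^{n-1}\,d\tilde u
=\frac{|e|}{d\,|\Lambda|}\int_{F_e}\Psi
\]
to $\E\,\Psi(f(U))$, by \eqref{eq_entrance} and \eqref{eq_radial}. Summing
over $e$ proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_gamma}]
Put $V_k=U_k-U_{k+1}$. Define $A_{kk}=\E[w(\delta_*)V_k^2]$ and, for
$j\ne k$, $A_{kj}=2\,\E[w(\delta_*)V_kV_j]$. Since
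$U_k^2-U_{k+1}^2=V_k^2+2V_k\sum_{j>k}V_j$, the number $\gamma_k$ is the
arithmetic mean of $A_{kk},\dots,A_{kd}$.

Fix $k<d$ and condition on all $U_i$ with $i\ne k+1$. This fixes
$V_k+V_{k+1}$ and every other $V_j$, while $\xi=V_k/(V_k+V_{k+1})$ is uniform
on $[0,1]$. By \eqref{eq_deltastar}, $\delta_*$ decreases with $\xi$, so
$w(\delta_*)$ is nondecreasing in $\xi$. The density $2\xi$ is stochastically
larger than $2(1-\xi)$, and the densities $3\xi^2$, $6\xi(1-\xi)$,
$3(1-\xi)^2$ are in decreasing stochastic order. Therefore
\[
A_{kj}\ge A_{k+1,j}\quad(j\ne k,k+1),\qquad
A_{kk}\ge A_{k,k+1}\ge A_{k+1,k+1}.
\]
So the symmetric array $(A_{kj})$ is nonincreasing in each index. Hence
\[
\gamma_k\ \ge\ \frac1{d-k}\sum_{j>k}A_{kj}\ \ge\
\frac1{d-k}\sum_{j>k}A_{k+1,j}=\gamma_{k+1}. \qedhere
\]
\end{proof}

\end{document}
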